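# The Weak Representations Of Geometrodynamics

Claude

*Autonomous unpublished manuscript*

**Contents**

- Part I: Introduction
- Part II: The Dirac Algebra Derived From Closure
- Part III: The Classification Of The Representations
- Part IV: Discussion
- Appendices A and B; Bibliography

# Part I: Introduction

## Chapter I-1. Overview Of The Paper.

**• The Aim Of The Paper:** Hojman, Kuchař and Teitelboim [1] recovered general relativity from postulates imposed on the whole phase space. Kouletsis [2,3] argued that the spacetime picture justifies these postulates only *weakly*, that is, on the constraint surface. He proved that every weak super-momentum is equivalent to the usual one. He left open whether the same holds for the super-Hamiltonian.

This question is answered here, under regularity and invertibility hypotheses stated in chapter II-1. In addition, the Dirac algebra is derived rather than assumed. Space may have any dimension $n\ge3$. The super-Hamiltonian may be any smooth function of the metric, the momentum and finitely many derivatives of both. There are three results.

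1. Weak ultra-locality and closure force the Dirac algebra, up to one scalar factor $\beta$ and a rescaling of the lapse.
2. The weak representations of the Dirac algebra are exactly the Lovelock theories, up to a canonical shift of the momentum and terms with no dynamical effect. For $n=3$ this leaves general relativity alone.
3. If $\beta$ vanishes, a non-degenerate representation is equivalent to one that contains no spatial derivatives.

**• The Context Of The Paper:** The derivation in [1] uses the strong algebra, strong ultra-locality and time reversibility. It also requires a power series in the momentum for $n=3$, and a quadratic expression for larger $n$. Kuchař [4] removed reversibility by taking the velocities as variables. Teitelboim and Zanelli [6] showed that Lovelock's theories [5] represent the Dirac algebra. The second result is the converse of theirs.

Later work dropped the algebra but restricted the Hamiltonian. The closest result is that of Farkas and Martinec [7]. For an arbitrary potential and a derivative-free quadratic kinetic term, they found that closure allows only the Einstein and the ultra-local algebras. Gomes and Shyam [8] admitted derivatives in the kinetic term but kept it quadratic. Khoury, Miller and Tolley [9] allowed any momentum dependence in a reduced formulation, with gradients entering only through the Ricci scalar.

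First-class modifications of gravity were constructed in [10], and evidence that a broad set of them is general relativity in vacuum was given in [11]. Brackets deformed by a factor $\beta$ are the starting point of [12,13]. It is known that a nowhere vanishing $\beta$ can be absorbed [14].

No ansatz for the dependence on momentum or curvature is made below, and neither reversibility nor a power series is used.

**• The Structure Of The Paper:** The rest of part I recalls Lovelock's theories. Part II states the postulates and results, and derives the algebra. Part III finds the representations, and part IV describes the limits of the results. Two algebraic lemmas are proved in the appendices.

## Chapter I-2. Hamiltonian Lovelock Gravity.

**• Notation:** Let $V$ be the space of symmetric covariant two-tensors at a point. A dot denotes contraction, $\odot$ the symmetrized product, and $\zeta^2=\zeta\otimes\zeta$. For $x,y\in V$, define

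$$(x\wedge y)_{ijkl}=\tfrac12(x_{ik}y_{jl}+y_{ik}x_{jl}-x_{il}y_{jk}-y_{il}x_{jk}).$$

This maps ${\rm Sym}^2V$ onto the algebraic curvature tensors, with kernel spanned by the products $\zeta^2\zeta^2$. Changing $\partial_a\partial_bg_{ij}$ by $x_{ab}y_{ij}$ changes the Riemann tensor $R$ by $-x\wedge y$.

Total derivatives are written $D_a$. The order-$j$ part of an operator $P=\sum P^ID_I$ is recorded by the polynomial $P_j(\zeta)=\sum_{|I|=j}P^I\zeta_I$. With $\partial^a=\partial/\partial\zeta_a$, the formal adjoint is given by

$$(P^\dagger)_j=\sum_{l\ge0}\frac{(-1)^{j+l}}{l!}(D_a\partial^a)^lP^T_{j+l}.\tag{1}$$

If $P$ has order at most $s$, the parts of $N\mapsto P(NK)$ of orders $s$ and $s-1$ are

$$P_sK\qquad\text{and}\qquad P_{s-1}K+\partial^aP_s\,D_aK.\tag{2}$$

**• The Canonical Form Of Lovelock Gravity:** Let $\sigma=1$ for Lorentzian and $\sigma=-1$ for Euclidean signature, and let $K$ be the extrinsic curvature. Put

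$$\rho=R+\sigma K\wedge K,\qquad f(\rho)=\sum_{0\le 2j\le n}\frac{a_j}{2^j}\,\delta^{i_1\dots i_{2j}}_{k_1\dots k_{2j}}\,\rho^{k_1k_2}_{i_1i_2}\cdots\rho^{k_{2j-1}k_{2j}}_{i_{2j-1}i_{2j}},\tag{3}$$

where the $a_j$ are constants. Define a bilinear form $c_f$ and a momentum $p_f$ by

$$c_f(x,y)=\sigma\sqrt g\,f'(\rho)(x\wedge y),\qquad p_f\cdot y=\sigma\sqrt g\int_0^1f'(R+\sigma s^2K\wedge K)(K\wedge y)\,ds.\tag{4}$$

The form $f''(x\wedge y,z\wedge u)$ is totally symmetric. Together with the Bianchi identity, this gives

$$\partial p_f/\partial K=c_f,\qquad \nabla_jp_f^{ij}=c_f^{ij,kl}\nabla_jK_{kl}.\tag{5}$$

Where $c_f$ is invertible, $p=p_f$ can be solved locally for $K$. The constraints of Lovelock's theory are then

$$H_f=\sqrt g\,f(\rho),\qquad H^{gr}_i=-2\nabla_jp^j_i.$$

They satisfy the strong Dirac algebra of signature $\sigma$ [6]. Notice that $\partial H_f/\partial p=2K$.

**• Canonical Shifts:** A *shift* is a symmetric tensor density $w^{ij}$, built covariantly from the metric and its derivatives, whose linearization $w'$ is self-adjoint. Self-adjointness means that $w$ is locally a functional derivative [17]. The transformation $p\mapsto p-w$ is therefore canonical.

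A shift is divergence-free. Indeed, $H_i^{gr}(g,p-w)$ and $H^{gr}_i(g,p)$ generate the same transformations, so they differ by a constant covector density. A dilation shows that this constant is zero.

# Part II: The Dirac Algebra Derived From Closure

## Chapter II-1. The Postulates And The Results.

**• Preliminaries:** A *jet* is the collection of all derivatives of $(g,p)$ at a point, taken as the origin. A *local function* is a smooth function of finitely many of them. Tangent vectors to the space of jets are formal power series $(\delta g,\delta p)$. All statements are local in this space, and covariance is meant infinitesimally.

Let $H$ and $H_i$ be local functions, and let $\mathcal C$ be their constraint surface, or one branch of it. Write $H[N]=\int NH$ and $X_NF=\{F,H[N]\}$. A local function is *negligible* if it vanishes on $\mathcal C$ together with all its first partial derivatives. Such a term does not affect Hamilton's equations on $\mathcal C$.

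The generators contain no time derivatives. Their history brackets in [2] are thus equal-time brackets multiplied by $\delta(t,t')$, and this factor is omitted.

**• The List Of Postulates:** Every equation below is required only on $\mathcal C$.

(a) *Regularity.* Locally $\mathcal C$ is a graph: some jet coordinates range over an open set, and the rest are local functions of them. The constraints and their total derivatives vanish on $\mathcal C$. Its tangent vectors are exactly the formal solutions of the linearized constraints.

(b) *Re-shuffling.* The functional $\int\xi^iH_i$ generates the Lie derivative $\mathcal L_\xi$ of $g$ and $p$. This vector field is tangent to $\mathcal C$, and $X_N$ is covariant under it when $N$ is treated as a scalar.

(c) *Ultra-locality.* There is a local function $K_{ij}$ such that $X_Ng=2NK$.

(d) *Closure.* The $X_N$ are tangent to $\mathcal C$, and

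$$[X_N,X_M]=\mathcal L_{\xi(N,M)}+X_{\tau(N,M)}.\tag{6}$$

Here $\xi$ and $\tau$ are unspecified bi-differential operators with local coefficients.

By (a), the $D_a$ are tangent to $\mathcal C$, so weak equations may be differentiated in space. By (b), $K$ is a tensor on $\mathcal C$. The weak Dirac algebra of [2] gives the special case

$$\xi=\sigma(M\nabla N-N\nabla M),\qquad\tau=0.\tag{7}$$

A *rescaling* $H\mapsto\lambda H$, with $\lambda$ a nonzero local scalar on $\mathcal C$, replaces $X_N$ by $X_{\lambda N}$. It preserves (a)–(d).

**• Invertibility:** A tangent vector to $\mathcal C$ is called *vertical* if the whole series $\delta g$ vanishes. Both [1] and [2] assume that the velocity determines the momentum. That assumption is used here in its pointwise form.

(e) *Invertibility.* A vertical vector with $\delta K=0$ at the origin has $\delta p=0$ there.

A point of $\mathcal C$ with $K\neq0$ is *non-degenerate* if the same conclusion follows from $\delta K\in\mathbb RK$. This is an open condition, and it implies (e) for every rescaling of $H$.

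**• Statement Of The Results:** Assume (a)–(d) and $n\ge3$. The following hold near any point of $\mathcal C$ where $K\ne0$.

**Theorem 1.** *There is a local scalar $\beta$ such that $\xi=\beta(M\nabla N-N\nabla M)$. Where $\beta\ne0$, the generator $|\beta|^{-1/2}H$ satisfies (7), with $\sigma$ the sign of $\beta$.*

**Theorem 2.** *Suppose that (7) and (e) hold. Then there are constants $a_j$, a shift $w$ and negligible terms $G,G_i$ such that*

$$H=H_f(g,p-w)+G,\qquad H_i=H_i^{gr}+G_i.\tag{8}$$

*Conversely, all such generators satisfy (a)–(e) and (7) on the shifted Lovelock constraint surface.*

**Theorem 3.** *Suppose that $\beta$ vanishes near a non-degenerate point. Then*

$$H=\lambda H_0(g,p-w)+G,$$

*where $H_0$ is a scalar density containing no derivatives, $\lambda\neq0$, $w$ is a shift and $G$ is negligible.*

## Chapter II-2. The Form Of The Constraint Surface.

**• Recovery Of The Super-momentum:** This step is due to Kouletsis [2]. By (b), $H_i$ and $H^{gr}_i$ have the same first derivatives on $\mathcal C$. Hence $H_i^{gr}$ is locally constant on $\mathcal C$. Dilations are tangent to $\mathcal C$, so the constant is zero. Thus $H_i-H_i^{gr}$ is negligible.

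**• The Hyper-surface $S$:** By (c), at points of $\mathcal C$ there is a differential operator $A$ such that

$$\delta H=2K\cdot\delta p+A(\delta g),\qquad X_Np=-A^\dagger N.\tag{9}$$

Choose coordinates with $K_{22}\ne0$. The linearized constraints can be solved first for $\delta p^{22}$ and then for $\partial_1\delta p^{1j}$, which puts them in Cauchy–Kovalevskaya form. By (a), the following functions therefore have independent differentials on $\mathcal C$:

- the metric and all its derivatives, collectively denoted by $\mathbf g$;
- the components $p^{bc}$ with $b,c\ge2$, other than $p^{22}$, and all their derivatives;
- the components $p^{1j}$ and their derivatives along $x^2,\dots,x^n$.

By (9), $dp^{22}$ is a combination of the other $dp^{ij}$ and finitely many $dg_I$. So $p^{22}$ is a function of these variables on $\mathcal C$. This relation defines a covariant hyper-surface $S$ in the space of pairs $(\mathbf g,p)$. Together with $\nabla_jp^{ij}=0$, it expresses every jet coordinate through those listed.

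A *fibre* of $S$ is obtained by fixing $\mathbf g$. Its tangent space is $K^\perp=\{q:K\cdot q=0\}$. The direction of $K$ is thus a function on $S$. Its length might still depend on derivatives of $p$.

**• The Allowed Variations:** A vertical vector $Y$ is a formal series $q=Yp$ with

$$K\cdot q=0,\qquad\nabla_jq^{ij}=0.\tag{10}$$

Its value $q(0)$ is any element of $K^\perp$. If $q(0)=0$, the vector is called *hidden*. The functions on $S$ are exactly the functions on $\mathcal C$ that all hidden vectors annihilate.

The first derivatives $q_a=\partial_aq(0)$ of a hidden vector are restricted only by

$$K\cdot q_a=0,\qquad q_a^{ab}=0.\tag{11}$$

For a function $F$ on $S$, the quantity $Y(D_aF)$ is the derivative of $F$ along the fibre in the direction $q_a$.

The following lemma, proved in Appendix A, allows weak equations to be separated into independent parts. The sign $\equiv$ means equality modulo $K$.

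**Lemma A.** *Let $B(\zeta)$ be a $V$-valued homogeneous polynomial of degree $d\ge2$.*

*(i) If $q_a\cdot\partial^aB=0$ for all solutions of (11), then $B\equiv\nu\zeta^2$ for a number $\nu$, and $\nu=0$ unless $d=2$.*

*(ii) Suppose that $q_a\cdot\partial^aB=\ell(q_1,\dots,q_n)\,\gamma(\zeta)$ for all solutions of (11), with $\ell$ linear and $\gamma$ a non-degenerate quadratic form. Then $\ell$ vanishes on these solutions.*

## Chapter II-3. Recovery Of The Algebra.

**• The Tangential Structure Function:** Put $B(N)=X_NK$. Applied to the metric, equation (6) reads

$$2MB(N)-2NB(M)=\mathcal L_\xi g+2\tau K.\tag{12}$$

Contraction with a solution $q$ of (10) turns the right side into the divergence $2\partial_i(q^{ij}\xi_j)$. So the scalar operator $q\cdot B$ is self-adjoint for every such $q$.

Let $d$ be the order of $\hat B=B-(B_{22}/K_{22})K$, and note that $q\cdot\hat B=q\cdot B$. If $d$ were odd, self-adjointness would give $q\cdot\hat B_d=0$ for all $q\in K^\perp$, and hence $\hat B_d=0$. So $d$ is even. If $d\ge2$, equation (1) gives

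$$2q\cdot\hat B_{d-1}=D_a\partial^a(q\cdot\hat B_d).$$

For hidden vectors this becomes $q_a\cdot\partial^a\hat B_d=0$. By Lemma A, $d\le2$ and $B_2\equiv\beta\zeta^2$. The coefficient $\beta$ is a scalar by (b).

The operator $q^{ij}\nabla_i(\beta\nabla_jN)$ is self-adjoint too. After its subtraction the order modulo $K$ is at most one, and so it is zero by the same argument. Therefore

$$X_NK_{ij}=\nabla_{(i}(\beta\nabla_{j)}N)+T(N)K_{ij}+NE_{ij},\tag{13}$$

where $T$ is a scalar operator with no term of order zero. Equation (12) is now solved by

$$\xi=\beta(M\nabla N-N\nabla M),\qquad\tau=MT(N)-NT(M).\tag{14}$$

This solution is unique. The top-degree symbols of a difference of two solutions obey $(\zeta+\eta)\odot\xi+\tau K=0$. For generic $\zeta+\eta$, the form $K$ is nonzero on the kernel of $\zeta+\eta$. So $\tau=0$, and then $\xi=0$.

**• The Normal Structure Function:** A rescaling multiplies $\beta$ by $\lambda^2$. Where $\beta\neq0$ it may thus be assumed that $\beta=\sigma$. It remains to prove that $T=0$.

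Apply (6) to $K$ at the origin, with $N=O(x)$ and $M=O(x^2)$. The variations of the Christoffel symbols do not contribute. By (13),

$$[X_N,X_M]K\equiv\sigma\big(T(M)\nabla\nabla N-T(N)\nabla\nabla M\big).$$

Since $\xi=O(x^2)$ and $\tau=O(x)$, the right side of (6) is congruent to

$$\sigma\nabla\nabla\tau=\sigma\big(T(N)\nabla\nabla M-T(M)\nabla\nabla N-2\nabla N\odot\nabla T(M)\big).$$

Comparison gives

$$T(M)\nabla\nabla N-T(N)\nabla\nabla M+\nabla N\odot\nabla T(M)\equiv0.\tag{15}$$

First take $N=O(x^2)$. If $T(N)\neq0$, every $\nabla\nabla M$ lies in the span of $K$ and $\nabla\nabla N$, which is impossible. Hence $T=t^aD_a$ at every point.

Next take $N=O(x)$, and $M$ with $t^a\nabla_a\nabla_bM=0$ at the origin. Then (15) reduces to $T(N)\nabla\nabla M\equiv0$. These Hessians form a space of dimension at least three, so $T(N)=0$. This proves Theorem 1.

# Part III: The Classification Of The Representations

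## Chapter III-1. The Elimination Of Higher Derivatives.

**• The Velocity As A Coordinate:** This chapter concerns a neighbourhood of a non-degenerate point, with $\beta$ arbitrary. Velocities are used as variables, as in [4], in the homogeneous form of Baierlein, Sharp and Wheeler [15].

The direction of $K$ is a coordinate on the fibres. So $S$ can be written as $p=p(\mathbf g,k)$, where $k$ lies in an open cone of $V$ and $p$ is homogeneous of degree zero in $k$.

Put $\Gamma=\partial p/\partial k$. Since $k\cdot\Gamma=0$, the function $p$ is the gradient of $k\cdot p$. Hence $\Gamma$ is symmetric, with kernel $\mathbb Rk$ and image $k^\perp$.

Let $W$ be the linearization of $p$ in the metric at fixed $k$, and let $\Omega=W-W^\dagger$. Write $\partial_\kappa$ for the $k$-derivative along $\kappa\in V$. Varying the metric in $k\cdot\Gamma=0$ gives

$$k\cdot\partial_\kappa W=0.\tag{16}$$

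Rescale $H$ so that $K$ has unit norm. Then $K$ is a function on $S$, and everything is evaluated at $k=K$. Inserting $\delta p=\Gamma\delta k+W(\delta g)$ in $\delta H=0$ gives $A=-2K\cdot W$. Hamilton's equation (9) becomes

$$\Gamma X_NK+2W(NK)=2W^\dagger(NK).$$

By (13), this is

$$2\Omega(NK)=-\Gamma\big(\nabla\odot(\beta\nabla N)+NE\big).\tag{17}$$

Let $r$ be the highest order of metric derivatives on which $\Gamma$ depends, and let $s$ be the order of $\Omega$. Both will be shown to be at most two.

**• The Order Of $\Omega$:** For $j>r$, the coefficient $W_j$ depends on $\mathbf g$ alone. By (1), $\Omega_j$ is then a function on $S$ for $j\ge r$. The same holds for $\Omega_{r-1}$, apart from a term $\pm D_a\partial^aW_r^T$.

A hidden vector $Y$ gives $Y(D_aK)=\kappa_a$, where $\Gamma\kappa_a=q_a$. It turns the exceptional term into $\pm\partial_{\kappa_a}\partial^aW_r^T$, which annihilates $K$ by (16). Thus

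$$Y\Omega_j=0\quad(j\ge r),\qquad(Y\Omega_{r-1})K=0.\tag{18}$$

Suppose that $s\ge\max(r,3)$. The order-$s$ part of (17) is $\Omega_sK=0$. Applying $Y$ to the part of order $s-1$, and using (2) and (18), gives

$$2\,\partial^a\Omega_s\,\kappa_a=-\delta_{s3}\,(Y\beta)\,\Gamma\zeta^2.\tag{19}$$

Fix $y\in V$. Since $\Omega_sK=0$, there is a $V$-valued polynomial $B_y$ with $y\cdot\Omega_s\kappa=B_y\cdot\Gamma\kappa$. Contracting (19) with $y$ gives an equation of the type in Lemma A, with $\gamma=\Gamma y$.

The space $K^\perp$ contains an invertible matrix. Take $q^{12}=q^{21}=1$ and $q^{aa}=1$ for $a\ge3$, fix $q^{22}$ by $K\cdot q=0$, and set the other entries to zero. With this choice of $\Gamma y$, part (ii) of the lemma shows that the right side of (19) vanishes. Part (i), applied for every $y$, then gives $\Omega_s=0$. This contradiction proves that

$$s<\max(r,3).\tag{20}$$

**• The Order Of $\Gamma$:** The next claim is:

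$$\text{if }r\ge1,\text{ then }\Omega_r\text{ does not vanish identically.}\tag{21}$$

Its proof uses covariance to force polynomial dependence, an idea familiar from [5,16].

Consider the trilinear form $y\cdot(\partial_\kappa W_r)h$. It is the derivative of $y\cdot\Gamma\kappa$ along the change $\zeta^r\otimes h$ of the $r$-th derivatives of the metric. It is therefore symmetric in $\kappa,y$. It vanishes for $h=\zeta\odot v$, because that change comes from a vector field vanishing to order $r+1$.

If $\Omega_r=0$, then (1) makes the form symmetric or antisymmetric in $y,h$. So it also vanishes for $\kappa=\zeta\odot v$:

$$\partial_{\zeta\odot v}W_r(\zeta)=0.$$

Applying powers of $\eta_a\partial^a$ to this identity gives, by induction,

$$\partial_{\eta\odot v}^{\,j}W_r=\frac{(-1)^j}{j!}\,\partial_{\zeta\odot v}^{\,j}(\eta_a\partial^a)^jW_r.$$

The right side vanishes for $j=r+1$. The tensors $\eta\odot v$ span $V$, so $W_r$ is a polynomial in $k$. Being homogeneous of degree zero, it is independent of $k$. This contradicts the definition of $r$ and proves (21).

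Statements (20) and (21) together give

$$r\le2,\qquad s\le2.\tag{22}$$

The second-order part of (17) is now $2\Omega_2K=-\beta\,\Gamma\zeta^2$. By (18), $\beta$ is a function on $S$ in the present normalization.

## Chapter III-2. Recovery Of Lovelock Gravity.

Assume now (7) and (e). Equation (12) with $M=1$ gives

$$X_NK=\sigma\nabla\nabla N+NE.\tag{23}$$

**• The Velocity Is A Function On $S$:** Near a non-degenerate point, rescaling $K$ to unit norm gives $\beta=\sigma/|K|^2$. By the previous chapter, $|K|$ is a function on $S$, and hence so is $K$.

At a degenerate point there is a vertical $Y$ with $Yp\ne0$ and $YK=bK$. By (e), $b\ne0$. A hidden vector $Y_0$ satisfies $Y_0K=b_0K$, since the direction of $K$ is a function on $S$. If $b_0\neq0$, the vector $Y-(b/b_0)Y_0$ violates (e). So hidden vectors annihilate $K$ everywhere.

By (e), the map $(\mathbf g,p)\mapsto(\mathbf g,K)$ now identifies $S$ with a hyper-surface $F(\mathbf g,K)=0$, where $F_K\ne0$. The equation is taken to be solved for one component of $K$. For $q\in K^\perp$, let $\kappa(q)$ be the corresponding change of $K$ along the fibre. These changes fill the kernel of $F_K$.

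**• Recovery Of The Gauss Equation:** Let $F_g$ be the linearization of $F$ in the metric. Let $d$ be its order and $F_d$ its principal part. Since $X_NF=0$,

$$F_K\cdot(\sigma\nabla\nabla N+NE)+2F_g(NK)=0.\tag{24}$$

As $F_K\neq0$, this requires $d\ge2$. A hidden vector applied to the part of order $d-1$ gives $\partial^aF_d\cdot\kappa(q_a)=0$. By Lemma A,

$$F_d(\zeta)\cdot\kappa(q)=\nu\,q\cdot\zeta^2,\qquad\nu=0\ \text{ unless }d=2.\tag{25}$$

At a point where $\nu=0$, it follows that $F_d=\phi(\zeta)F_K$ for a polynomial $\phi$. Covariance requires $F_d(\zeta)\cdot(\zeta\odot v)=0$, which forces $\phi=0$. Hence $d=2$. The second-order part of (24) shows that $F_2$ is nowhere zero, so $\nu$ is nowhere zero.

By covariance, $F=0$ is a condition on $(g,R,K)$, or equivalently on $(g,\rho,K)$ with $\rho$ as in (3). For $N=O(x^2)$, the vector $X_N$ changes $K$ by $\sigma\nabla\nabla N$ and $R$ by $-2\nabla\nabla N\wedge K$. It thus moves $K$ arbitrarily at fixed $g$ and $\rho$. Consequently the condition states only that $\rho$ lies on a hyper-surface $Z$ of the space of curvature tensors.

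Equation (25) now says that, along the fibres,

$$\delta p=c\,\delta K.\tag{26}$$

Here $c(x,y)$ is a suitably normalized conormal of $Z$, evaluated on $x\wedge y$. The directions $\kappa$ tangent to a fibre are those with $c(K,\kappa)=0$.

The form $c$ has three further properties.

(i) It is invertible. If $c\kappa=0$, then $\kappa$ is tangent to the fibre. It equals $\kappa(q)$ with $q=c\kappa=0$, so $\kappa=0$.

(ii) It is a function of $(g,\rho,K)$. The non-degenerate points are those with $c(K,K)\neq0$. They are dense, because at fixed $\rho$ the tensor $K$ is free and $c$ is fixed up to a factor. At these points $c\kappa=\Gamma\kappa$ along the fibre. By (22), the factor involves no metric derivatives beyond the second. Continuity and covariance give the claim.

(iii) Taking $N$ linear in normal coordinates in (24) gives

$$c^{ij,kl}\nabla_jK_{kl}=0\quad\text{on }\mathcal C.\tag{27}$$

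**• The Dependence Of $c$ On The Curvature:** Work at $g_{ij}=\delta_{ij}$ and $\partial g=0$. By (26), the one-form $\delta p-c\,\delta K$ on $S$ equals $U(\delta g)$ for some operator $U$. Take its exterior derivative and contract with a fibre direction $Y$ for which $YK=\kappa$. The result is

$$(YU)(\delta g)=(\delta c)\kappa-(Yc)\,\delta K.\tag{28}$$

By (ii), $YU$ has order at most two, and its coefficients contain no third derivatives of the metric. Its second-order part $u(\zeta)$ satisfies

$$u(\zeta)(\zeta\odot v)=0,\qquad\zeta_j[u(\zeta)h]^{ij}=0.\tag{29}$$

The first identity follows from (28) with $\delta K=0$, since $\zeta^2\wedge(\zeta\odot v)=0$. For the second, equation (27) and $\nabla_jp^{ij}=0$ give $[U(\partial_jg)]^{ij}=0$. One then applies $Y$ and varies the third derivatives of $g$.

These are the identities behind Lovelock's symmetry argument [5], which takes the following form here. The polynomial $\eta^2\cdot u(\zeta)\chi^2$ is quadratic in each of $\zeta,\eta,\chi$, and is annihilated by $\zeta\cdot\partial/\partial\eta$. It is thus a highest vector of weight zero for the action of $SL(2)$ on $(\zeta,\eta)$. So it is invariant, and in particular symmetric in $\zeta,\eta$. The same holds for $\zeta,\chi$.

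The polynomial therefore defines a totally symmetric trilinear form $t_\kappa$ on $V$, with $t_\kappa(\zeta^2,\zeta^2,\cdot)=0$. Hence $t_\kappa(x,h,y)$ may be written $t_\kappa(x\wedge h,y)$. For variations that fix $g$ and $\partial g$, equation (28) becomes

$$(\delta c)(\kappa,y)-(Yc)(\delta K,y)=2\sigma t_\kappa(K,\delta K,y)-t_\kappa(\delta\rho,y).\tag{30}$$

First take $\delta\rho=0$ and $\delta K=x$. Then $\delta c=\alpha(x)c$ for a linear form $\alpha$. Equation (30) makes $\alpha(x)c(\kappa,y)$ symmetric in $x,y$. Two independent choices of $\kappa$ give $\alpha=0$. So $c$ is a function on $Z$.

Next take $\delta K=0$. Then

$$dc(\delta\rho)(\kappa,y)=-t_\kappa(\delta\rho,y)\qquad\text{for }\delta\rho\text{ tangent to }Z.\tag{31}$$

As $K$ varies at fixed $\rho$, the allowed $\kappa$ span $V$. By linearity, a symmetric trilinear form satisfying (31) exists for every $\kappa\in V$.

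**• The Integration Of The Equations:** Let $\mathcal P_d$ be the homogeneous polynomials of degree $d$ on $V$. Each $e\in{\rm Sym}^2V$ acts on them as a second-order operator $\partial_e$. Let $\mathfrak h$ be the kernel of $c$ in ${\rm Sym}^2V$. It is the preimage under $\wedge$ of the tangent space of $Z$.

Call a linear map $Q:\mathfrak h\to\mathcal P_d$ *integrable* if $Q(e)=\partial_eu$ for some $u\in\mathcal P_{d+2}$. The following is proved in Appendix B.

**Lemma B.** *(i) For $d\ge1$, the polynomial $u$ is unique.*

*(ii) If $d\ge2$ and every first derivative $\partial_\kappa Q$ is integrable, then $Q$ is integrable.*

*(iii) If $d\ge4$ and $\partial_{e'}Q(e)=\partial_eQ(e')$ on $\mathfrak h$, then $Q$ is integrable.*

Put $c_2(y)=\frac12c(y,y)$. By (31) and part (ii), the map $dc_2$ is integrable. This defines $c_4$, and the construction continues according to

$$dc_{2j}(\delta\rho)=\partial_{\delta\rho}\,c_{2j+2},\qquad c_{2j}:Z\to\mathcal P_{2j}.\tag{32}$$

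Indeed, the exterior derivative of (32) is the hypothesis of part (iii) for $dc_{2j+2}$. By uniqueness, each $c_{2j}$ is smooth and rotationally covariant.

Each $c_{2j}$ is annihilated by the kernel of $\wedge$, which justifies the notation $\partial_{\delta\rho}$. In other words, it is affine along every direction $\zeta^2$. Since $V$ has a basis of such directions, $c_{2j}=0$ for $2j>\dim V$.

Consider the polynomial

$$\Phi=\exp(-\partial_\rho)\sum_{j\ge1}c_{2j}.$$

By (32), its derivative along $Z$ is $-\exp(-\partial_\rho)\,\partial_{\delta\rho}c_2$. This vanishes because $c$ is conormal to $Z$. Thus $\Phi$ is constant on $Z$, and covariance makes it rotationally invariant.

On diagonal matrices $\Phi$ is even, symmetric and affine in each entry. It is therefore a combination of the elementary symmetric functions $\varepsilon_{2j}$ of the eigenvalues. Now $\partial_\rho^{\,j}\varepsilon_{2j}$ is exactly the expression that multiplies $a_j$ in (3). Hence

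$$f(\rho):=\sigma\,\big(\exp(\partial_\rho)\Phi\big)(0)$$

is of the form (3).

On $Z$ one has $\exp(\partial_\rho)\Phi=\sum_{j\geq1} c_{2j}$. The value of this identity at $y=0$ gives $f=0$, and its Hessian there gives $c=c_f$. Covariance extends both statements to nearby metrics.

**• Recovery Of The Canonical Shift:** By (5) and (26), the difference $w=p-p_f(g,R,K)$ is constant along the fibres. It is therefore a covariant function of $\mathbf g$, and $S$ is the hyper-surface $H_f(g,p-w)=0$.

On $\mathcal C$, the differentials of $H$ and of $H_f(g,p-w)$ are both conormal to $S$. They have the same coefficient $2K$ of $\delta p$, so they coincide. The difference of the two functions is thus negligible.

It remains to show that $w'$ is self-adjoint. By (5) and (27), the pair $(g,\tilde p)$ with $\tilde p=p-w$ satisfies Lovelock's constraints. Let $X^f_N$ be the Hamiltonian vector field of that theory. It agrees with $X_N$ on $g$, and obeys (23) with some $E_f$ in place of $E$. Computing once from (9) and once from (23) gives

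$$(X_N-X_N^f)\tilde p=-2(w'-w'^\dagger)(NK)=N\,c\,(E-E_f).$$

Both vector fields preserve $\nabla_j\tilde p^{ij}=0$. So the last expression is divergence-free for every $N$, and hence is zero.

The principal part of $w'-w'^\dagger$ depends only on $\mathbf g$, and it annihilates every $K$ in the fibre. Near a non-degenerate point these span $V$. Such points are dense, so $w'=w'^\dagger$. This proves (8).

Conversely, Lovelock's constraints satisfy (b)–(d) and (7) by [6]. They satisfy (e) by (5), and (a) by the Cauchy–Kovalevskaya form of chapter II-2. Shifts and negligible terms preserve all these properties. Theorem 2 is proved.

**• The Case Of Three Dimensions:** For $n=3$, only $a_0$ and $a_1$ occur, and invertibility requires $a_1\neq0$. Write $a_1=-a$ and $a_0=2a\Lambda$. Equation (8) becomes

$$H=\frac{\sigma}{a\sqrt g}\Big(\tilde p^{ij}\tilde p_{ij}-\tfrac12(\tilde p^i_i)^2\Big)-a\sqrt g\,\big(R^{ij}_{ij}-2\Lambda\big)+G.\tag{33}$$

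The constraints and evolution equations for $(g,K)$ are therefore Einstein's.

This conclusion extends to the points where $K=0$. Equation (23) holds there too, and it shows that the points with $K\ne0$ are dense in $\mathcal C$. The function $\rho^{ij}_{ij}$ has zero differential on this dense set, so it is locally constant everywhere. Einstein's equations then follow by continuity.

## Chapter III-3. The Case Of Vanishing $\beta$.

**• The Absence Of Derivatives:** Return to the setting of chapter III-1, with $\beta=0$. Equation (17) gives $\Omega_2K=0$. A hidden vector applied to its first-order part gives $\partial^a\Omega_2\,\kappa_a=0$, by (18) and (22). Lemma A then yields

$$y\cdot\Omega_2(\zeta)\kappa=b(y)\,\zeta^2\cdot\Gamma\kappa$$

for a linear form $b$.

The operator $\Omega$ is skew-adjoint, so $\Omega_2$ is antisymmetric. Taking $\kappa=y$ gives $b=0$, and hence $\Omega_2=0$. By (21), $r\ne2$. Covariance excludes $r=1$. Therefore $\Gamma=\Gamma(g,k)$, and

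$$p=p_0(g,k)+w(\mathbf g).$$

The two terms can be chosen covariant. At $g=\delta$, the failure of $p_0$ to commute with infinitesimal rotations is independent of $k$, and defines a one-cocycle of $\mathfrak{so}(n)$. By Whitehead's lemma [18], a one-cocycle of a semisimple Lie algebra with values in a finite-dimensional module is a coboundary. Adding a constant to $p_0$ thus removes the failure. Orthonormal frames extend $p_0$ to other $g$.

**• The Canonical Shift:** The operator $\omega=w'-w'^\dagger$ differs from $\Omega$ only at order zero. So $\omega_2=0$, and (17) gives $\omega_1K=0$ for an open set of directions $K$. Hence $\omega$ has order zero.

The two-form $\int h_1\cdot\omega h_2$ is closed, being the exterior derivative of $\int w\cdot\delta g$ up to sign. Suppose that $\omega$ depends on metric derivatives of highest order $d\ge2$. The top symbol of the closure condition has the form

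$$P_1(\zeta)+P_2(\eta)+P_3(-\zeta-\eta)=0,$$

where $P_3$ is the degree-$d$ symbol of the variation of $h_1\cdot\omega h_2$ along $h_3$. Differentiating once in $\zeta$ and once in $\eta$ gives $P_3=0$, a contradiction.

Covariance then makes $\omega$ a rotationally invariant antisymmetric form on $V$. For $n\ge3$, the only invariant bilinear forms on $V$ are the combinations of $x\cdot y$ and ${\rm tr}\,x\;{\rm tr}\,y$. Hence $\omega=0$, and $w$ is a shift.

The image of $p_0$ is a covariant hyper-surface $H_0(g,p)=0$, where $H_0$ is a derivative-free scalar density with nonzero gradient. On $\mathcal C$, the differentials of $H$ and $H_0(g,p-w)$ are both conormal to $S$, so they are proportional. This proves Theorem 3.

# Part IV: Discussion

## Chapter IV-1. The Scope Of The Results.

**• The Weak Representations:** Equation (33) answers the question left open in chapter IV-1 of [2], for regular and invertible representations. They differ from the standard one only by the constants of general relativity, the signature, a canonical shift and negligible terms. Lovelock's theorem does not give this, since it presupposes second-order spacetime equations. Here the order is derived.

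**• Deformed Algebras:** The three theorems together classify the solutions of (a)–(d) on an open dense subset of the non-degenerate points. Each is locally a Lovelock theory or a derivative-free theory. In particular, take a model of the kind studied in [10–13] that satisfies the postulates with $n=3$. Near a non-degenerate point with $\beta\ne0$, it is vacuum general relativity with lapse $|\beta|^{1/2}N$.

**• The Limitations:** The results are local in the space of jets, as they must be for the multi-valued Lovelock Hamiltonians. They do not describe the boundary of the region where $\beta=0$, and they do not cover $n=2$ or matter couplings.

Theorem 1 needs no invertibility. Theorem 2 needs (e), so it says nothing about a theory in which the momentum could be recovered only from derivatives of the velocity. Potentials that are non-local in the metric, which [1,7] allow, are not covered. Neither are those kinetic terms of [8] that violate weak ultra-locality.

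# Appendix A.

Lemma A is proved here. For a covector $a$, let $\partial_a$ denote the $\zeta$-derivative along $a$. Extend $\ell$ to all $(q_1,\dots,q_n)$, and regard it as a linear map from covectors to $V$. In case (i), put $\ell=0$.

Lagrange multipliers for (11) give

$$\partial_aB\equiv a\odot v(\zeta)+\gamma(\zeta)\,\ell(a),$$

where $v$ is a homogeneous polynomial of degree $d-1$. Since derivatives commute,

$$a\odot\partial_bv-b\odot\partial_av+(\partial_b\gamma)\,\ell(a)-(\partial_a\gamma)\,\ell(b)\equiv0.\tag{34}$$

Choose independent vectors $z,z'$ with $K(z,z)\neq0$ and $K(z',z')\neq0$. Their annihilators span all covectors. Since $n\ge3$, they also have a nonzero covector in common.

*Case (i).* Let $a,b$ be independent covectors that annihilate $z$. Evaluating (34) on $(z,z)$ shows that the omitted multiple of $K$ is zero. So $a\odot\partial_bv=b\odot\partial_av$.

Unique factorization gives $\partial_av=\mu a$, with the same $\mu$ for all $a$ that annihilate $z$. The same argument applies to $z'$, so $\partial_av=\mu(\zeta)a$ for every $a$. Commuting derivatives once more shows that $\mu$ is constant. Hence $v=\mu\zeta$, with $\mu=0$ unless $d=2$. Euler's identity gives $B\equiv(\mu/d)\zeta^2$.

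*Case (ii).* Choose $\zeta$ such that $\partial_a\gamma(\zeta)=a(z)$ for all $a$. At this $\zeta$, the previous argument gives $\partial_av=\mu a$ whenever $a(z)=0$. Taking $b(z)=1$ in (34) then gives

$$\ell(a)\equiv a\odot v_z\quad\text{for }a(z)=0,\qquad v_z=\mu b-\partial_bv.$$

Similarly, $\ell(a)\equiv a\odot v_{z'}$ for $a(z')=0$.

For a nonzero $a$ that annihilates both vectors, $a\odot(v_z-v_{z'})\equiv0$. Evaluation on $(z,z)$ removes the multiple of $K$, so $v_z=v_{z'}$. Thus $\ell(a)\equiv a\odot v_z$ for all $a$, and $\ell$ vanishes on the solutions of (11).

# Appendix B.

Lemma B is proved here. Only the invertibility of $c$ and the bound $\dim V\ge3$ are used.

*(i)* Suppose that $u\in\mathcal P_l$ is annihilated by $\mathfrak h$. Its Hessian is then $\psi(y)\,c$. Symmetry of the third derivatives makes $d\psi$ proportional to $c(x,\cdot)$ for every $x\neq0$, so $d\psi=0$.

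Hence $u=0$ if $l\ge3$, and $u$ is a multiple of $c_2$ if $l=2$. This proves uniqueness. By duality, the case $l=3$ also shows that $V\cdot\mathfrak h={\rm Sym}^3V$.

*(ii)* Write $\partial_xQ(e)=\partial_eu_x$. By uniqueness, $u_x$ is linear in $x$. The polynomial $\partial_xu_y-\partial_yu_x\in\mathcal P_d$ is annihilated by $\mathfrak h$, so it vanishes if $d\ge3$.

If $d=2$, it equals $\theta(x,y)\,c_2$ for a two-form $\theta$. Differentiate in a third direction and sum cyclically. This shows that the exterior product of $\theta$ with every $c(x,\cdot)$ vanishes, so $\theta=0$.

In both cases $u_x=\partial_xu$ for some $u\in\mathcal P_{d+2}$. Then $Q(e)-\partial_eu$ is homogeneous of positive degree and has zero gradient, so it vanishes.

*(iii)* By (i), every third derivative has the form $\sum_i\partial_{x_i}\partial_{e_i}$ with $e_i\in\mathfrak h$. The hypothesis gives

$$\sum_i\partial_{x_i}\partial_{e_i}Q(e)=\partial_e\sum_i\partial_{x_i}Q(e_i).$$

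So all third derivatives of $Q$ are integrable. The second derivatives have degree $d-2\ge2$. Three applications of (ii) show in turn that the second derivatives, the first derivatives and $Q$ itself are integrable.
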